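# A short proof that the translation from DHOL to HOL is faithful

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rothgang, Rabe and Benzmüller translate dependently-typed higher-order logic (DHOL) with predicate subtypes into HOL. Their main theorem says that a well-typed formula is provable exactly when its translation is. They prove the hard direction, soundness, by repairing a HOL derivation step by step. We give a short proof that instead interprets all of HOL inside DHOL, reading an erased type family as its partial sections. We also prove the easy direction, completeness. It needs one more axiom when a type is indexed by functions, and we show that it is false without that axiom.

## 1. Introduction

**Known results.** The translation of [1] erases type dependencies and records them in partial equivalence relations (PERs). An earlier translation of dependent types into HOL is due to Jacobs and Melham [7]. Theorem 1 of [1] (*completeness*) says that the translation preserves derivable judgments. Theorem 2 (*soundness*) says that it reflects the provability of well-typed formulas.

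Soundness is hard because a HOL proof may use terms with no well-typed DHOL counterpart. The proof in [1, App. C] has four stages:

1. It proves a type-wise injectivity lemma.
2. It classifies HOL terms and assigns them "quasi-preimages".
3. It annotates the derivation with types and rewrites it, rule by rule, to remove spurious terms.
4. It lifts the result to DHOL, again rule by rule.

This is the simplest earlier proof I know. The theorem is used in [5], and its proof is extended to quotients in [3] and to polymorphism in [4]. The last of these, from 2026, calls it "rather involved". I have not been able to consult the journal version [2], or Rabe's Henkin-style semantics for DHOL described in [6, §11].

**What is new.**

- We prove soundness by a compositional back-translation of all HOL terms and one logical relation (§§3–4). Spurious terms need no special treatment. The proof uses no normalization, preimages, models or choice operator, and no lemma of [1].
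- We identify the exact non-emptiness condition under which soundness holds.
- We give a counterexample to completeness as printed in [1], and prove a corrected statement (§5). Soundness holds with or without the correction.

**The idea.** HOL can apply a function outside its DHOL domain, so a back-translation must extend functions to larger domains. DHOL has no if-then-else with which to return a default value. We therefore interpret an erased family $a$ as the *partial* sections of $a$. To extend a function, we move the condition "the argument is legal" into the domain of its result.

The ingredients are classical. They are telescopes [9], the extension property of partial map classifiers [10], and maps defined in both directions by recursion on types [11, 12]. Back-translations built from such maps are used in compiler verification [13].

## 2. Definitions and statements

### The calculus

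As in [1, §5], DHOL means the calculus with predicate subtypes. Its types and terms are

$$A,B ::= \mathsf{bool}\mid a\,t_1\dots t_n\mid \Pi x{:}A.B\mid A|_p,\qquad s,t,F,G ::= c\mid x\mid \lambda x{:}A.t\mid s\,t\mid s=_A t\mid F\Rightarrow G .$$

The other connectives are defined as usual:

- $\mathsf{true}$ is $(\lambda x{:}\mathsf{bool}.x)=(\lambda x{:}\mathsf{bool}.x)$;
- $\forall x{:}A.F$ is $(\lambda x{:}A.F)=(\lambda x{:}A.\mathsf{true})$;
- $\mathsf{false}$ is $\forall x{:}\mathsf{bool}.x$, and $\neg F$ is $F\Rightarrow\mathsf{false}$;
- $F\wedge G$ is $\neg(F\Rightarrow\neg G)$, and $\exists$ is $\neg\forall\neg$.

A *telescope* is a list $X=(x_1{:}X_1,\dots,x_n{:}X_n)$ in which each type may mention the earlier variables. A *tuple* $u:X$ is a list of terms $u_k:X_k[u]$, where $[u]$ substitutes each $u_j$ for $x_j$. Binding a telescope means iterated binding, and application to a tuple means iterated application.

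A theory $T$ declares constants, axioms and type families. Each family $a$ has a closed index telescope $I=(i_1{:}I_1,\dots,i_n{:}I_n)$, possibly empty. A context $\Gamma$ lists variables and assumptions. We omit unchanged parts of the context. The rules are as follows.

*Formation.* $\mathsf{bool}$ is a type. So are $a\,t$ for $t:I$, $\Pi x{:}A.B$ for $B$ a type over $x{:}A$, and $A|_p$ for $p:A\to\mathsf{bool}$.

*Typing.*

- Variables, constants, abstractions and applications have the usual dependent types.
- $s=_At$ is Boolean if $s,t:A$.
- $F\Rightarrow G$ is Boolean if $F$ is, and $G$ is under the assumption $F$.
- If $t:A$ and $p\,t$ is provable, then $t:A|_p$.
- If $t:A$ and $A<:B$, then $t:B$ (subsumption).

*Provability.*

- Axioms and assumptions are provable, and $\Rightarrow$ has its introduction and elimination rules.
- Equality satisfies reflexivity, symmetry, $\beta$, $\eta$, and congruence for application and $\lambda$.
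- From $F=G$ and $G$ infer $F$.
- From $p\,\mathsf{true}$ and $p\,\mathsf{false}$ infer $\forall x{:}\mathsf{bool}.\,p\,x$.
- From $t:A|_p$ infer $p\,t$.

*Type equality* is reflexive and symmetric, and satisfies:

- (E1) $a\,s\equiv a\,t$ if $s_k=_{I_k[t]}t_k$ for all $k$.
- (E2) $\Pi x{:}A.B\equiv\Pi x{:}A_1.B_1$ if $A\equiv A_1$ and $x{:}A\vdash B\equiv B_1$.
- (E3) $A|_p\equiv B|_q$ if $A\equiv B$ and $p=_{A\to\mathsf{bool}}q$.
- (E4) $A|_{\lambda x.\mathsf{true}}\equiv A$ and $(A|_p)|_q\equiv A|_{\lambda x.\,p\,x\wedge q\,x}$.
- (E5) $\Pi x{:}A.(B|_p)\equiv(\Pi x{:}A.B)|_{\lambda f.\forall x{:}A.\,p\,(f\,x)}$.

*Subtyping* contains $\equiv$ and satisfies:

- (S1) $\Pi x{:}A.B<:\Pi x{:}A_1.B_1$ if $A_1<:A$ and $x{:}A_1\vdash B<:B_1$.
- (S2) If $A<:B$, then $A|_p<:B$. If also $x{:}A\vdash p\,x\Rightarrow q\,x$, then $A|_p<:B|_q$.

These are the rules of [1] in the form in which its proofs use them. In particular, general subsumption and this form of Boolean extensionality appear in its App. B, and reflexivity and symmetry of $\equiv$ at the end of its App. A. As in its table of judgments, every judgment presupposes that its constituents are well formed. We count these presuppositions as premises. Thus a derivation of $s=_At$ contains derivations that $s:A$, that $t:A$, and that $A$ is a type.

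HOL is the fragment without indices and subtypes, with the extra rule that every type is non-empty. DHOL types may be empty, but [1, §3.1] requires each erased type to come from some non-empty DHOL type. We use only this consequence:

> **(N)** For each family $a$, the theory $T$ proves $\exists i{:}I.\,\exists y{:}a\,i.\,\mathsf{true}$.

If the requirement is read as an implicit axiom, list that axiom in $T$. This only enlarges the translated theory, so our soundness theorem covers that reading too.

**Ordinary reasoning in DHOL.** Weakening, substitution and cut are admissible, by direct induction on derivations. Here *cut* removes a provable assumption from any judgment, including a typing judgment.

The usual logical rules are derived as in HOL [8]. Application congruence and $\beta$, applied to $\lambda x.\varphi$, give Leibniz's rule and $\forall$-elimination. Transitivity and ex falso follow, and $\lambda$-congruence with $\eta$ gives function extensionality. Case analysis on Booleans gives double negation elimination and propositional extensionality. The latter, with $\lambda$-congruence, gives $\forall$-introduction. The rules for $\wedge$ and $\exists$ follow from their definitions.

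Leibniz's rule also moves an equation $s=_At$ to any supertype of $A$. If $p\,s$ holds, it moves the equation to $A|_p$: use the formula $s=_Az\Rightarrow s=_{A|_p}z$ in the variable $z$. We therefore often omit the subscript of $=$.

### The translation

A type $A$ yields a HOL type $\overline A$ and a relation $A^*$ on it:

| $A$ | $\overline A$ | $A^*(v,w)$ |
|---|---|---|
| $\mathsf{bool}$ | $\mathsf{bool}$ | $v=w$ |
| $a\,t$ | $a$ | $a^*\,\overline t\,v\,w$ |
| $\Pi x{:}B.C$ | $\overline B\to\overline C$ | $\forall x,y{:}\overline B.\ B^*(x,y)\Rightarrow C^*(v\,x,w\,y)$ |
| $B\vert_p$ | $\overline B$ | $B^*(v,w)\wedge\overline p\,v\wedge\overline p\,w$ |

On terms, $\overline{s=_At}$ is $A^*(\overline s,\overline t)$, and the bar commutes with all other constructors.

In $\overline T$ and $\overline\Gamma$, a constant or variable $x:A$ becomes $x:\overline A$ together with the assertion $A^*(x,x)$. An axiom or assumption $F$ becomes $\overline F$. A family $a$ becomes a base type $a$, a constant $a^*$, and the axiom

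$$\forall i,v,w.\ \ a^*\,i\,v\,w\Rightarrow v=w. \tag{Id}$$

The three axioms listed instead in [1, App. A] are together equivalent to (Id). Let $T^+$ be $\overline T$ extended, for each family, by

$$\forall i,j,v,w.\ \ I_1^*(i_1,j_1)\Rightarrow\dots\Rightarrow I_n^*(i_n,j_n)\Rightarrow (a^*\,i\,v\,w=a^*\,j\,v\,w). \tag{Cong}$$

The translation commutes syntactically with substitution. Inspection of the rules shows that $A<:B$ implies $\overline A=\overline B$. Hence, by induction, $t:A$ implies $\overline t:\overline A$, each $A^*$ is well typed, and well-formed theories and contexts have well-formed translations.

### The theorems

Fix a well-formed theory $T$ satisfying (N).

**Theorem A (soundness).** Let $\Gamma\vdash_TF:\mathsf{bool}$. If $\overline\Gamma\vdash_{\overline T}\overline F$, or merely $\overline\Gamma\vdash_{T^+}\overline F$, then $\Gamma\vdash_TF$.

**Theorem B (completeness).** The following judgments over $T,\Gamma$ have the stated HOL consequences over $T^+,\overline\Gamma$:

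- if $A$ is a type, then $A^*$ is a PER;
- if $t:A$, then $A^*(\overline t,\overline t)$;
- if $A<:B$, then $A^*\subseteq B^*$, with equality if $A\equiv B$;
- if $F$ is provable, so is $\overline F$.

If no index type erases to a function type, then $T^+$ may be replaced by $\overline T$.

Theorem A contains Theorem 2 of [1], whose last sentence is the case where $F$ is $s=_At$. The derivation we construct may use predicate subtypes even if $T$, $\Gamma$ and $F$ do not. We make no claim about the weaker calculus that bans them from derivations.

## 3. Tuples behave like terms

DHOL has no $\Sigma$-types, so we use telescopes in their place. For $u,v:X$ put

$$u\doteq v\ :=\ \forall P{:}(\Pi x{:}X.\mathsf{bool}).\ P\,u\Rightarrow P\,v .$$

Taking $P=\lambda z.(u\doteq z\Rightarrow\varphi)$ gives the following rule.

> **(J)** If $\varphi$ is Boolean under $z{:}X$ and $u\doteq z$, then $\varphi[u]$ and $u\doteq v$ imply $\varphi[v]$.

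So $\doteq$ is an equivalence relation satisfying Leibniz's rule. On tuples of length one it agrees with $=$.

**Lemma 1.** Let $u,v:X$.

(a) If $u\doteq v$ and $B$ is a type over $X$, then $B[u]\equiv B[v]$.

(b) $u\doteq v$ is provable if and only if all the equations $u_k=_{X_k[v]}v_k$ are.

*Proof.* Call $B$ *stable* if (a) holds for all $u,v$ in every extension of the ambient context. If $B$ is stable, then $B[u]$ and $B[z]$ have the same terms under the assumption $u\doteq z$. So (J) applies, and $u\doteq v$ implies

$$t[u]=t[v]\ \text{ for } t:B \text{ over } X,\qquad (u,y)\doteq(v,y)\ \text{ for } y:B[u]. \tag{1}$$

We prove stability, for all $X$, by induction on the derivation that $B$ is a type.

- $\mathsf{bool}$ is trivially stable.
- For $a\,t$, the types of the $t_k$ are stable by induction. Use (1) and (E1).
- For $A|_p$, both $A$ and $A\to\mathsf{bool}$ are stable. Use (1) and (E3).
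- For $\Pi y{:}A.C$, the type $A$ is stable, so $(u,y)\doteq(v,y)$ by (1). The induction hypothesis over $(X,y{:}A)$ gives $C[u]\equiv C[v]$. Use (E2).

In (b), "only if" is (1) with $t=x_k$. For "if", induct on the length. From $u\doteq v$ and $s=t$ we get $(u,s)\doteq(v,s)\doteq(v,t)$, by (1) and Leibniz's rule. ∎

From now on we write $=$ for $\doteq$. For closed telescopes $X$ and $Y=(y_1{:}Y_1,\dots,y_n{:}Y_n)$, define

$$X\to Y\ :=\ \big(f_k:\Pi x{:}X.\,Y_k[f_1\,x,\dots,f_{k-1}\,x]\big)_{k\le n}.$$

Application and abstraction are componentwise: $f\,u:=(f_k\,u)_k$ and $\lambda x{:}X.t:=(\lambda x{:}X.t_k)_k$.

**Lemma 2.** These operations satisfy the simple typing rules, $\beta$ and extensionality.

*Proof.* Application is well typed by definition. For the rest, treat the components in order.

Suppose the first $k-1$ components of $\lambda x.t$ are well typed and satisfy $\beta$. Lemma 1 gives $Y_k[t]\equiv Y_k[(\lambda x.t)\,x]$. So the $k$-th component is well typed, and it satisfies $\beta$ by the ordinary rule.

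Suppose $f\,x=g\,x$ for all $x$, and the first $k-1$ components of $f$ and $g$ are equal. By Lemma 1, $f_k$ and $g_k$ have the same type and agree at every $x$. So $f_k=g_k$. Conclude with Lemma 1(b). ∎

## 4. Proof of soundness

All reasoning about formulas in this section takes place inside DHOL over $T$.

### 4.1 Interpreting HOL types

For a formula $\varphi$, let $\langle\varphi\rangle:=\mathsf{bool}|_{\lambda z.\varphi}$ with $z$ fresh. A variable of this type makes $\varphi$ provable. Conversely, if $\varphi$ is provable, then every Boolean has this type.

Assign a closed telescope to each HOL type:

$$[\![\mathsf{bool}]\!]:=(z{:}\mathsf{bool}),\qquad [\![\sigma\to\tau]\!]:=[\![\sigma]\!]\to[\![\tau]\!],$$

$$[\![a]\!]:=\big(\delta:\Pi i{:}I.\,\mathsf{bool},\ \ s:\Pi i{:}I.\,\langle\delta\,i\rangle\to a\,i\big).$$

Thus a tuple in $[\![a]\!]$ is a partial section $s$ with domain $\delta$. For $t:I$ and $y:a\,t$, the one-point section is

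$$\mathrm{pt}(t,y):=\big(\delta_t,\ \lambda i{:}I.\,\lambda z{:}\langle\delta_t\,i\rangle.\,y\big),\qquad\text{where }\delta_t:=\lambda i{:}I.\ t=i .$$

It is well typed because $z$ makes $t=i$ provable, so that $a\,t\equiv a\,i$.

The key property of these telescopes is that a typing assumption can always be removed.

**Lemma 3 (extension).** If $\Gamma,\varphi\vdash u:[\![\sigma]\!]$, there is a tuple $\varphi\rhd u$ such that

$$\Gamma\vdash\varphi\rhd u:[\![\sigma]\!]\qquad\text{and}\qquad\Gamma,\varphi\vdash(\varphi\rhd u)=u .$$

*Proof.* Define it by recursion on $\sigma$.

- At $\mathsf{bool}$, take $\varphi\wedge u$.
- At a function type, take $\lambda v.\,\varphi\rhd(u\,v)$.
- At $a$, with $u=(\delta,s)$, take $\big(\delta',\ \lambda i.\lambda z{:}\langle\delta'\,i\rangle.\,s\,i\,z\big)$, where $\delta':=\lambda i.\,\varphi\wedge\delta\,i$.

The conjunctions are well typed in $\Gamma$ because $\wedge$ is dependent. In the last case $z$ makes $\varphi$ and $\delta\,i$ provable, so $s\,i\,z$ is well typed by cut. Under $\varphi$, each tuple equals $u$ by extensionality and Lemma 1. ∎

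### 4.2 Representing DHOL values

For a DHOL type $A$, put $\widehat A:=[\![\overline A]\!]$. For $x:A$ and $u:\widehat A$, define the formula $x\sim_Au$, read "$u$ represents $x$":

$$\begin{aligned}
x\sim_{\mathsf{bool}}u\ &:=\ x=u,\\
x\sim_{a\,t}u\ &:=\ \mathrm{pt}(t,x)=u,\\
x\sim_{A|_p}u\ &:=\ x\sim_Au,\\
f\sim_{\Pi x:A.B}g\ &:=\ \forall x{:}A.\,\forall u{:}\widehat A.\ \ x\sim_Au\Rightarrow f\,x\sim_Bg\,u .
\end{aligned}$$

This definition commutes with substitution, since $\widehat A$ is closed and depends only on $\overline A$. We abbreviate

$$u{\downarrow_A}:=\exists x{:}A.\ x\sim_Au,\qquad v\approx_Aw:=\exists x{:}A.\ x\sim_Av\wedge x\sim_Aw .$$

**Lemma 4.** If $A<:B$ and $x:A$, then $x\sim_Au$ implies $x\sim_Bu$. If $A\equiv B$, the two are equivalent.

*Proof.* Induct on the derivation. Reflexivity and symmetry are trivial. For (E1), Lemma 1(b) gives $(s,x)=(t,x)$, so $\mathrm{pt}(s,x)=\mathrm{pt}(t,x)$.

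For (S1), let $f\sim_{\Pi x:A.B}g$ and $x\sim_{A_1}u$. Then $x\sim_Au$, so $f\,x\sim_Bg\,u$, and so $f\,x\sim_{B_1}g\,u$. For (E2), use this argument in both directions.

Since $\sim$ ignores subtype predicates, the cases (E3) and (S2) are just the induction hypothesis. In (E4) and (E5) the two formulas are identical. ∎

**Lemma 5 (encoding and decoding).** For each type $A$ there are a tuple $e_A(x):\widehat A$ over $x{:}A$, and a term $d_A(u):A$ over $u{:}\widehat A$ and the assumption $u{\downarrow_A}$, such that

$$x\sim_Ae_A(x)\qquad\text{and}\qquad x\sim_Au\Rightarrow x=d_A(u).$$

In particular, each $u$ represents at most one element of $A$. We call this *uniqueness*.

*Proof.* Induct on $A$.

*Booleans.* Both maps are the identity.

*$a\,t$.* Put $e(x):=\mathrm{pt}(t,x)$ and $d(\delta,s):=s\,t\,\mathsf{true}$. The formula $\delta\,t\wedge(x=s\,t\,\mathsf{true})$ is well typed for every $(\delta,s):[\![a]\!]$. It holds of $\mathrm{pt}(t,x)$, hence of every representative of $x$. This gives both the typing of $d$ and its equation.

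*$A|_p$.* Reuse $e_A$ and $d_A$. If $u$ represents some $x:A|_p$, then $u{\downarrow_A}$ and $x=d_A(u)$. So $u{\downarrow_{A|_p}}$ proves $p\,d_A(u)$, which gives $d_A(u):A|_p$.

*$\Pi x{:}A.B$.* Here $e_B$ and $d_B$ may contain $x$. Write $h(x):=e_B(f\,x)$, displaying all occurrences of $x$, and put

$$e(f):=\lambda u{:}\widehat A.\ \ u{\downarrow_A}\rhd h(d_A(u)),\qquad d(g):=\lambda x{:}A.\ d_B\big(g\ e_A(x)\big).$$

The tuple $e(f)$ is well typed by Lemma 3. If $x\sim_Au$, then $e(f)\,u=h(d_A(u))=h(x)$, which represents $f\,x$. Hence $f\sim e(f)$.

If $f\sim g$, then $f\,x\sim_Bg\ e_A(x)$ for all $x$. So $g{\downarrow}$ proves $(g\ e_A(x)){\downarrow_B}$, and $d(g)$ is well typed. Moreover $f\,x=d(g)\,x$ for all $x$, so $f=d(g)$. ∎

### 4.3 Interpreting HOL terms

Each HOL term $t:\sigma$ over $T^+$ now receives a tuple $[\![t]\!]:[\![\sigma]\!]$. A variable $x:\sigma$ becomes a tuple of fresh variables $\hat x:[\![\sigma]\!]$. Abstraction, application and equality become their tuple versions from §3, and implication stays implication. For the constants $c:A$ and $a^*$, put

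$$[\![c]\!]:=e_A(c),\qquad [\![a^*]\!]:=\lambda u_1\dots u_n\,v\,w.\ \exists i{:}I.\ i\sim u\wedge v\approx_{a\,i}w,$$

where $i\sim u$ abbreviates $\bigwedge_k i_k\sim_{I_k}u_k$.

The interpretation commutes with substitution. By Lemma 2 it preserves typing. It also preserves the defined connectives and quantifiers up to provable equivalence. For example, $[\![\forall x{:}\sigma.\varphi]\!]$ is $(\lambda\hat x.[\![\varphi]\!])=(\lambda\hat x.[\![\mathsf{true}]\!])$, which is equivalent to $\forall\hat x{:}[\![\sigma]\!].[\![\varphi]\!]$.

For $t:I$ we have

$$t\sim u\quad\text{implies}\quad\big([\![a^*]\!]\,u\,v\,w\iff v\approx_{a\,t}w\big). \tag{2}$$

To see this, it suffices to show that $i\sim u$ forces $i=t$. If the first $k-1$ components agree, then $I_k[i]\equiv I_k[t]$ by Lemma 1. Lemma 4 and uniqueness then give $i_k=t_k$.

Write $\hat t:=[\![\overline t]\!]$ and $R_A:=[\![A^*]\!]$. Let $\Gamma^\sharp$ be $\Gamma$ with the variables $\hat x:\widehat A$ and the assumption $x\sim_A\hat x$ inserted after each declaration $x:A$.

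**Lemma 6 (round trip).**

(a) If $A$ is a type over $\Gamma$, then $\Gamma^\sharp$ proves $R_A(v,w)\iff v\approx_Aw$ for all $v,w:\widehat A$.

(b) If $\Gamma\vdash t:A$, then $\Gamma^\sharp\vdash t\sim_A\hat t$.

In particular, $\Gamma^\sharp\vdash F=\widehat F$ for every Boolean $F$ over $\Gamma$.

*Proof.* Use simultaneous induction on derivations.

**(a)** The case $\mathsf{bool}$ is immediate. For $a\,t$, part (b) gives $t\sim\hat t$, and (2) applies.

For $A|_p$, part (b) for $p$ says that $x\sim_Av$ implies $p\,x=\hat p\,v$. So $R_A(v,w)\wedge\hat p\,v\wedge\hat p\,w$ says that $v$ and $w$ represent a common $x:A$ with $p\,x$. This is $v\approx_{A|_p}w$.

For $\Pi x{:}A.B$, the induction hypotheses turn $R_{\Pi x:A.B}(g,h)$ into

$$g\,u\approx_Bh\,u'\quad\text{for all } x:A \text{ and all representatives } u,u' \text{ of } x. \tag{3}$$

If $g$ and $h$ represent a common $f$, then $f\,x$ witnesses (3).

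Conversely, assume (3). Taking $u=u'=e_A(x)$ shows that $f:=\lambda x.\,d_B(g\ e_A(x))$ is well typed and that $g\ e_A(x)$ represents $f\,x$. For any representative $u$ of $x$, (3) gives

$$g\ e_A(x)\approx_Bh\,u\qquad\text{and}\qquad g\,u\approx_Bh\,u .$$

By uniqueness, $h\,u$ represents $f\,x$, and then so does $g\,u$. Hence $f\sim g$ and $f\sim h$.

**(b)** We go through the typing rules.

- *Variables.* The claim is an assumption of $\Gamma^\sharp$.
- *Constants.* Use Lemma 5.
- *Abstraction and application.* Use the definition of $\sim$ at $\Pi$-types, and $\beta$.
- *Equality.* We have $s\sim_A\hat s$ and $t\sim_A\hat t$. By uniqueness, $s=t$ is equivalent to $\hat s\approx_A\hat t$. By (a), this is equivalent to $R_A(\hat s,\hat t)$.
- *Implication.* We have $F=\widehat F$, and $G=\widehat G$ under $F$. So $(F\Rightarrow G)=(\widehat F\Rightarrow\widehat G)$.
- *Subtype introduction.* The claim does not change.
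- *Subsumption.* Use Lemma 4. ∎

### 4.4 Proof of Theorem A

*The interpretation validates the rules of HOL.* The equality rules follow from Leibniz's rule and Lemma 2. The rules for implication and Booleans become the same DHOL rules. For non-emptiness, (N) and $\mathrm{pt}$ prove $\exists u{:}[\![a]\!].\mathsf{true}$. Constant functions extend this to every $[\![\sigma]\!]$, so the rule becomes $\exists$-elimination.

*It validates the axioms of $T^+$.*

- For an axiom $G$ of $T$, Lemma 6 gives $\widehat G$.
- For $c:A$, we have $\hat c\approx_A\hat c$ with witness $c$, so $R_A(\hat c,\hat c)$.
- For (Id), if $v\approx_{a\,i}w$ with witness $y$, then $v=\mathrm{pt}(i,y)=w$.
- For (Cong), assume $R_{I_k}(\hat i_k,\hat j_k)$ for all $k$. Applying Lemma 6(a) to $I_1,\dots,I_n$ in turn yields $i:I$ with $i\sim\hat i$ and $i\sim\hat j$. By (2), both sides of the conclusion are equivalent to $v\approx_{a\,i}w$.

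So a HOL derivation of $\overline\Gamma\vdash\overline F$ gives a DHOL derivation of $[\![\overline\Gamma]\!]\vdash\widehat F$.

The context $\Gamma^\sharp$ contains the variables of $[\![\overline\Gamma]\!]$. By Lemma 6 it proves the assumptions of $[\![\overline\Gamma]\!]$, which have the forms $R_A(\hat x,\hat x)$ and $\widehat G$. Hence $\Gamma^\sharp\vdash\widehat F$, and Lemma 6 gives $\Gamma^\sharp\vdash F$.

Finally, substitute $e_A(x)$ for each $\hat x$ and cut the provable assumptions $x\sim_Ae_A(x)$. The result is $\Gamma\vdash F$. ∎

**Remark.** We used (N) only to obtain the formulas $\exists u{:}[\![a]\!].\mathsf{true}$. Their translations are always provable in $\overline T$: take $\delta=\lambda i.\mathsf{false}$ and any $s$. So, for an arbitrary well-formed theory, soundness holds *if and only if* the theory proves these formulas.

## 5. Completeness

### Why (Cong) is needed

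Let $T$ declare a type $b$, a constant $o:b$, a family $a$ indexed by $b\to\mathsf{bool}$, constants $f,g:b\to\mathsf{bool}$, the axiom $f=g$, and a constant $c:a\,f$. Then (N) holds. By (E1) we have $c:a\,g$, so DHOL proves $c=_{a\,g}c$. The translation of this formula is $a^*\,g\,c\,c$.

Consider the following standard HOL model:

- $b=\{0,1\}$, $o=0$ and $b^*=\{(0,0)\}$;
- $f$ is constantly true, and $g$ is true only at $0$;
- $a=\{c\}$, and $a^*\,h\,c\,c$ holds exactly when $h=f$.

Here $(b\to\mathsf{bool})^*$ relates the functions that agree at $0$, so every axiom of $\overline T$ holds. But $a^*\,g\,c\,c$ is false. Thus Theorem 1 of [1] fails as printed. Its proof of the case (E1) uses $\overline{s_k}=\overline{t_k}$, whereas the induction hypothesis only says that these terms are related by the PER.

If every index type erases to $\mathsf{bool}$ or to a base type, then each $I_k^*$ implies equality, by definition or by (Id). In that case $\overline T$ proves (Cong). This justifies the last sentence of Theorem B.

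### Proof of Theorem B

This is the standard logical-relations induction. We reason in HOL over $T^+$.

Write $E'$ for $E$ with the variables of $\Gamma$ primed. Let $\Gamma^2$ consist of $\overline\Gamma$, its primed copy, and the assumptions $A^*(x,x')$ for $x:A$ in $\Gamma$. We prove Theorem B by induction on derivations, together with two further claims:

- (i) If $A$ is a type, then $\Gamma^2$ proves that $A^*$ and $(A^*)'$ coincide.
- (ii) If $t:A$, then $\Gamma^2\vdash A^*(\overline t,\overline t{}')$.

Identifying primed with unprimed variables turns (ii) into the typing clause of Theorem B.

Once the claims hold for $A$, the assumption $A^*(x,x')$ implies the other new assumptions of $(\Gamma,x{:}A)^2$. So the claims for a type $B$ or a term $t:B$ over $\Gamma,x{:}A$ give, in $\overline\Gamma$,

$$A^*(x,y)\quad\text{implies}\quad B^*=B^*[y/x]\ \text{ and }\ B^*(\overline t,\overline t[y/x]). \tag{4}$$

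Unfolding definitions shows that the translation preserves $\mathsf{true}$, $\mathsf{false}$ and $\wedge$ up to equivalence. When $A^*$ is a PER, it sends $\forall x{:}A.F$ to an equivalent of $\forall x.\,A^*(x,x)\Rightarrow\overline F$.

**Formation.** The case $\mathsf{bool}$ is trivial. For $a\,t$, (Id) gives a PER, and (i) follows from (Cong) and (ii) for the $t_k$.

For $A|_p$, a restriction of a PER is a PER. Claim (i) follows from (i) for $A$ and (ii) for $p$, which says

$$A^*(v,w)\Rightarrow\overline p\,v=\overline p{}'\,w. \tag{5}$$

For $Q=(\Pi x{:}A.B)^*$, assume $A^*(x,y)$.

- $Q(f,g)$ gives $B^*[y/x](f\,y,g\,x)$, hence $B^*(g\,x,f\,y)$ by (4) and symmetry. So $Q$ is symmetric.
- $Q(f,g)$ and $Q(g,h)$ give $B^*(f\,x,g\,x)$ and $B^*(g\,x,h\,y)$. So $Q$ is transitive.
- Claim (i) follows from (i) for $A$, and (i) for $B$ with $x':=x$.

**Typing.** We check (ii).

- For variables and constants it is an assumption or an axiom.
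- For abstraction and application it follows from the definition of $Q$.
- For $s=_At$, the PER $A^*=(A^*)'$ relates $\overline s$ to $\overline s{}'$ and $\overline t$ to $\overline t{}'$. So $A^*(\overline s,\overline t)$ is equivalent to its primed copy.
- For $F\Rightarrow G$, we have $\overline F=\overline F{}'$, and $\overline G=\overline G{}'$ whenever $\overline F$ holds.
- For subtype introduction, the premise gives $\overline p\,\overline t$. Then (5), with its primes removed, gives $\overline p\,\overline t{}'$.
- For subsumption, use $A^*\subseteq B^*$.

**Type equality and subtyping.** Reflexivity and symmetry are trivial.

- (E1) follows from (Cong) and the symmetry of the index PERs.
- (E2) and (S1) hold because $Q$ is antitone in $A^*$ and monotone in $B^*$.
- In (E3) and (S2), the premises give the required equivalence or implication between $\overline p\,v$ and $\overline q\,v$ whenever $A^*(v,v)$. Dropping a predicate only enlarges the relation.
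- (E4) follows by unfolding.
- In (E5), both relations imply $Q(f,g)$. Beyond that, they differ only in requiring $\overline p\,(g\,y)$ or $\overline p\,(g\,x)$ when $A^*(x,y)$. Since $Q(g,g)$ holds, we have $B^*(g\,x,g\,y)$. So the two requirements agree, by (5) for $B$.

**Provability.**

- Reflexivity follows from (ii), and symmetry from the PER property.
- In $\beta$ and $\eta$, the two sides have HOL-equal translations, so (ii) suffices.
- Application congruence is the definition of $Q$.
- For $\lambda$-congruence, assume $A^*(x,y)$. The premise $s=_Bt$ gives $B^*(\overline s,\overline t)$, and (4) gives $B^*(\overline t,\overline t[y/x])$. Use transitivity.
- For $t:A|_p$, claim (ii) has $\overline p\,\overline t$ as a conjunct.
- The remaining rules, for axioms, assumptions, implication and Booleans, translate to the same HOL rules. ∎
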